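# A short proof of the limiting spectral law of a random commutator matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazarika and Paul determined the limiting spectral distribution of $n^{-1}(X_1X_2^*-X_2X_1^*)$ for two data matrices with a common covariance. We give a short, self-contained proof of their theorem, under weaker hypotheses. It rests on one resolvent identity with no random denominators and one lemma about a holomorphic self-map of a half-plane. The same argument covers the anticommutator.

## 1. The theorem and previous work

### Statement

Let $Z_1,Z_2$ be complex random $p\times n$ matrices, let $\Sigma$ be a positive semidefinite $p\times p$ matrix, and put $X_k=\Sigma^{1/2}Z_k$. All of these depend on $n$. Define
$$S^\pm=\frac1n\,(X_1X_2^*\pm X_2X_1^*).$$
Throughout, $S$ denotes either $S^-$ or $iS^+$. It is skew-Hermitian, so its empirical spectral distribution $F^S$ lives on $i\mathbb R$. Let $y_j\in\mathbb C^{2p}$ be the $j$th column of $Z_1$ stacked on the $j$th column of $Z_2$. We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms.

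The hypotheses are as follows.

* **(H1)** $c_n:=p/n\to c\in(0,\infty)$.
* **(H2)** $\Sigma$ is independent of $(Z_1,Z_2)$. Almost surely, its spectral distribution $H_n$ converges weakly to a nonrandom probability measure $H\ne\delta_0$.
* **(H3)** The vectors $y_1,\dots,y_n$ are independent, $\mathbb E\,y_jy_j^*=I_{2p}$, and
$$\bar\varepsilon:=\frac1n\sum_{j=1}^n\varepsilon_j\to0,\qquad\text{where}\quad\varepsilon_j:=\frac1n\sup_{\|A\|\le1}\mathbb E\,|y_j^*Ay_j-\operatorname{tr}A|.$$

Let $\mathbb C_R=\{w:\Re w>0\}$. For a probability measure $\mu$ on $i\mathbb R$ and $w\in\mathbb C_R$, put $m_\mu(w)=\int(w+\zeta)^{-1}\mu(d\zeta)$. Finally, set
$$\rho(a)=\frac1{a+i}+\frac1{a-i}=\frac{2a}{1+a^2}.$$

**Theorem.** *Assume (H1)–(H3).*

*(a) For each $w\in\mathbb C_R$, the equation*
$$a=c\int\frac{\lambda\,dH(\lambda)}{w+\lambda\rho(a)}\tag{1}$$
*has exactly one solution $a=a(w)$ in $\mathbb C_R$. It is analytic in $w$, and continuous in $H$ for weak convergence.*

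*(b) Almost surely, $F^S$ converges weakly to a nonrandom probability measure $F$, and $m_F$ is the function*
$$m(w):=\frac1w\Big(1-\frac{a\rho(a)}c\Big)=\int\frac{dH(\lambda)}{w+\lambda\rho(a)}.\tag{2}$$

The two expressions in (2) agree by (1).

This contains the main theorem of Hazarika and Paul [1, Theorem 4.1]. They assume (H1), (H2), a bound on $p^{-1}\operatorname{tr}\Sigma$, and independent entries with mean $0$, variance $1$ and uniformly bounded moments of order $4+\eta_0$. Such entries satisfy (H3), by Lemma 1 below. With $z=-w$, $h(z)=a(w)/c$ and $s(z)=m(w)$, formulas (1) and (2) become their equations
$$h=\int\frac{\lambda\,dH(\lambda)}{-z+\lambda\rho(ch)},\qquad s=\frac1z\Big(\frac2c-1\Big)+\frac1{icz}\Big(\frac1{i+ch}-\frac1{-i+ch}\Big).$$
The case $S=iS^+$ is their Theorem 6.1, with $z=iw$, $h=ia/c$ and $s=im$.

### Previous proofs

The proof in [1] takes up Section 4 of that paper and two appendices containing nineteen lemmas. A further appendix repeats it for $S^+$. The sequel [2] follows the same scheme. It needs only $2+\eta_0$ moments, and it allows two commuting covariances with bounded second spectral moments. Unequal covariances are not treated here.

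For independent entries, convergence also follows from Zhang's general theorem [3] on matrices $n^{-1}\Sigma^{1/2}ZTZ^*\Sigma^{1/2}$ with $T$ Hermitian. One takes $Z=[Z_1,Z_2]$ and a suitable $T$ with eigenvalues $\pm1$. This moves the work into that theorem, which we do not use.

The closest short argument I know is Yaskov's proof [4] of the Marchenko–Pastur theorem. It treats $\Sigma=I$ and positive rank-one summands, and it bounds the Sherman–Morrison denominator using positivity, which is not available here. Hypothesis (H3) is an averaged $L^1$ form of his condition; see also Bai and Zhou [5].

### What is new

The contribution is the proof. It has three simplifications.

1. **No random denominators.** In identity (6) below, the only $2\times2$ matrix that is inverted is deterministic, and the error is linear in the fluctuation of a quadratic form. First-moment estimates therefore suffice. This removes the rank-two Woodbury formula, the high-moment estimates uniform over columns, and the truncated and recentred matrices of [1].

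2. **No bound on extreme eigenvalues.** In [1], the poles $\pm i$ are avoided through an almost sure bound on $\|S\|$, which rests on the limit theorem for the largest eigenvalue of a sample covariance matrix. Here it is enough that $n^{-1}\mathbb E\operatorname{tr}\Sigma(w+S)^{-1}$ lies in a disc tangent to $i\mathbb R$ at $0$.

3. **One lemma for the equation.** Since $\rho(a)=\rho(1/a)$, the right side of (1) is not injective in $a$. The Schwarz lemma then gives uniqueness, and with it analyticity. A single compactness argument gives existence, convergence, continuity in $H$, and the passage to unbounded $\Sigma$.

The proof also permits dependence within each $y_j$, including between the two samples, which [1, 2] do not. In view of [3], I claim no novelty for weakening the moment and trace assumptions when the entries are independent.

Several ingredients are classical. The leave-one-out method goes back to [6, 7]. Concentration from rank bounds appears in [8]. Treating self-consistent equations as fixed-point problems for holomorphic maps follows [9, 10].

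### Results used without proof

We use basic measure theory, the Schwarz lemma, the holomorphic implicit function theorem, and the following two general facts.

* **Bounded differences** [11]. Let $f$ be a real function of $n$ independent variables. If changing any one variable changes $f$ by at most $b$, then $\mathbb P(|f-\mathbb Ef|\ge t)\le2e^{-2t^2/(nb^2)}$.
* **Stieltjes continuity** ([12, Theorem 1], rotated by $i$). Let $\mu_n$ be probability measures on $i\mathbb R$. Suppose $m_{\mu_n}\to m$ pointwise on $\mathbb C_R$, and $u\,m(u)\to1$ as $u\to+\infty$. Then $m=m_\mu$ for a probability measure $\mu$, determined by $m$, and $\mu_n\to\mu$ weakly.

From now on, $w\in\mathbb C_R$, $u=\Re w$ and $Q=(w+S)^{-1}$.

## 2. Standard estimates

**Lemma 1.** *Assume (H1). Suppose the entries of $(Z_1,Z_2)$ are independent, with mean $0$, variance $1$ and fourth absolute moments at most $\kappa$. Then (H3) holds.*

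*Proof.* Let $\|A\|\le1$. In the second absolute moment of $\sum_{k\ne l}A_{kl}\bar y_{jk}y_{jl}$, only terms with $\{k,l\}=\{k',l'\}$ survive. This moment is therefore at most $2\|A\|_F^2\le4p$. The remaining part of $y_j^*Ay_j-\operatorname{tr}A$ is $\sum_kA_{kk}(|y_{jk}|^2-1)$, which is centred with variance at most $2p\kappa$. Hence $\varepsilon_j\le(\sqrt{4p}+\sqrt{2p\kappa})/n\to0$. ∎

Let $V_j$ be the $p\times2$ matrix formed by the $j$th columns of $n^{-1/2}X_1$ and $n^{-1/2}X_2$. Then
$$S=\sum_{j=1}^nV_jJV_j^*,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ for }S^-,\qquad J=\begin{pmatrix}0&i\\i&0\end{pmatrix}\text{ for }iS^+.$$
In both cases $J$ is skew-Hermitian with eigenvalues $i$ and $-i$, so $J^2=-I$.

For skew-Hermitian $T$ we have $\|(w+T)^{-1}\|\le1/u$. If $T'$ is also skew-Hermitian, the difference of the two resolvents is $(w+T)^{-1}(T'-T)(w+T')^{-1}$. It has the same rank as $T-T'$ and norm at most $2/u$, so
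$$\|(w+T)^{-1}-(w+T')^{-1}\|_1\le\frac2u\operatorname{rank}(T-T').\tag{3}$$

Let $\Sigma$ and $B$ be deterministic, with $\|B\|\le1$. Changing one $y_j$ changes $S$ by a matrix of rank at most $4$. By (3), it changes $n^{-1}\operatorname{tr}BQ$ by at most $8/(un)$. Bounded differences, applied to the real and imaginary parts, gives
$$\mathbb P\big(n^{-1}|\operatorname{tr}BQ-\mathbb E\operatorname{tr}BQ|\ge t\big)\le4e^{-nu^2t^2/64}.\tag{4}$$
This bound does not depend on $\Sigma$.

## 3. The equation

Fix $w$, and write $\Phi_{c,H}(a)$ for the right side of (1). The function $\rho$ maps $\mathbb C_R$ into itself. If $\lambda>0$ and $\Re r\ge0$, then
$$\frac{\lambda}{w+\lambda r}=\frac1{r+w/\lambda}\in\mathbb C_R,\tag{5}$$
and when $\Re r>0$ this number has modulus at most $1/\Re r$. So for $H\neq\delta_0$, the function $\Phi_{c,H}$ maps $\mathbb C_R$ into itself and is jointly holomorphic in $(w,a)$.

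**Lemma 2.** *Let $c>0$, $H\ne\delta_0$ and $\Phi=\Phi_{c,H}$.*

*(i) $\Phi$ has at most one fixed point in $\mathbb C_R$, and $|\Phi'|<1$ there.*

*(ii) Suppose that $c_k\to c$, that $H_k\to H$ weakly, and that $a_k\in\mathbb C_R$ satisfy $a_k-\Phi_{c_k,H_k}(a_k)\to0$. Then $\Phi$ has a fixed point $a\in\mathbb C_R$, and $a_k\to a$.*

*Proof.* (i) Map $\mathbb C_R$ conformally onto the unit disc, sending a fixed point to $0$. By the Schwarz lemma, both claims hold unless $\Phi$ becomes a rotation. It does not, because $\Phi(2)=\Phi(1/2)$.

(ii) Using quantile functions, choose random variables $\lambda_k,\lambda$ with laws $H_k,H$ such that $\lambda_k\to\lambda$ almost surely. Put $r_k=\rho(a_k)$ and $\phi_k=\lambda_k/(w+\lambda_kr_k)$. Then
$$a_k=c_k\,\mathbb E\phi_k+o(1),\qquad|r_k\phi_k|=\Big|1-\frac w{w+\lambda_kr_k}\Big|\le1+\frac{|w|}u.$$
Take any subsequence along which $a_k$ converges to a point $a$ of the Riemann sphere.

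If $a=\pm i$, then $r_k\to\infty$. So $\mathbb E\phi_k\to0$ and $a=0$, a contradiction.

If $a=\infty$, then $r_k\to0$ and $r_ka_k\to2$. But $r_k\phi_k\to0$ almost surely and boundedly, so $r_ka_k\to0$, again a contradiction.

Thus $a$ and $r=\rho(a)$ are finite, and $\Re r\geq0$. Hence $\phi_k\to\phi:=\lambda/(w+\lambda r)$ almost surely. By (5), Fatou's lemma and $H\ne\delta_0$,
$$\Re a\ge c\,\mathbb E\,\Re\phi>0.$$
Therefore $\Re r>0$, the $\phi_k$ are uniformly bounded, and $a=c\,\mathbb E\phi=\Phi(a)$. By (i), all subsequential limits coincide. ∎

## 4. The resolvent identity

In this section $\Sigma\ne0$ is deterministic and $\|\Sigma\|\le\tau$. Constants $C$ depend only on $u$, $\tau$ and $\sup_nc_n$.

**Lemma 3.** *The number $a_n=n^{-1}\mathbb E\operatorname{tr}\Sigma Q$ lies in $\mathbb C_R$, and*
$$\frac1n\big\|(\mathbb EQ)\big(w+\rho(a_n)\Sigma\big)-I\big\|_1\le C\big(\bar\varepsilon+n^{-1/2}\big).$$

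*Proof.* **The deterministic inverse.** The eigenvalues of the normal matrix $Q$ have the form $1/(w+it)$ with $t$ real. They have positive real part and lie on the circle with diameter $[0,1/u]$. In an orthonormal eigenbasis of $Q$, the number $n^{-1}\operatorname{tr}\Sigma Q$ is a combination of them with nonnegative weights. The total weight is $n^{-1}\operatorname{tr}\Sigma\in(0,c_n\tau]$.

So $\Re a_n>0$, and by convexity $a_n$ lies in the closed disc with diameter $[0,C]$. This disc is at positive distance from $\pm i$. Hence the $2\times2$ matrix $K=(a_nI-J)^{-1}$ satisfies
$$\|K\|\le C,\qquad\operatorname{tr}K=\rho(a_n).$$

**The identity.** Put
$$Q_j=(w+S-V_jJV_j^*)^{-1},\qquad\Delta_j=V_j^*Q_jV_j-a_nI.$$
Since $Q_j=Q+QV_jJV_j^*Q_j$ and $J^2=-I$,
$$Q_jV_j=QV_j(I+a_nJ+J\Delta_j)=QV_jJ(K^{-1}+\Delta_j).$$
Multiplying on the right by $KV_j^*$ gives
$$R_j:=Q_jV_jKV_j^*-QV_jJV_j^*=QV_jJ\Delta_jKV_j^*.\tag{6}$$

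The matrix $Q_j$ is independent of $V_j$, and $\mathbb E\,y_jy_j^*=I$ gives $\mathbb E\,V_jKV_j^*=(\operatorname{tr}K)\Sigma/n$. Also $\sum_jQV_jJV_j^*=QS=I-wQ$. Therefore
$$\sum_j\mathbb ER_j=\frac{\rho(a_n)}n\sum_j(\mathbb EQ_j)\Sigma+w\,\mathbb EQ-I.$$
By (3), $\|Q_j-Q\|_1\le4/u$. Replacing each $Q_j$ by $Q$, we obtain
$$\big\|(\mathbb EQ)\big(w+\rho(a_n)\Sigma\big)-I\big\|_1\le C+\sum_j\mathbb E\|R_j\|_1.\tag{7}$$

**The error.** Let $\xi_j=y_j^*y_j/n$. For any $2\times2$ matrix $M$ we have $\|V_jMV_j^*\|_1\le\|M\|\,\|V_j\|_F^2\le\tau\xi_j\|M\|$. Applying this to each of the two expressions for $R_j$ in (6) gives
$$\|R_j\|_1\le C\xi_j\min(1,\|\Delta_j\|)\le C\big(|\xi_j-2c_n|+\|\Delta_j\|\big).$$
Taking $A=I$ in the definition of $\varepsilon_j$ shows that $\mathbb E|\xi_j-2c_n|\le\varepsilon_j$.

The $(k,l)$ entry of $V_j^*Q_jV_j$ is $n^{-1}y_j^*Ay_j$, where $A$ has $\Sigma^{1/2}Q_j\Sigma^{1/2}$ as its $(k,l)$ block and zeros in its other three blocks. This $A$ is independent of $y_j$ and has norm at most $\tau/u$. Its trace is $\operatorname{tr}\Sigma Q_j$ if $k=l$, and $0$ otherwise. Conditioning on $Q_j$, we get
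$$\mathbb E\|\Delta_j\|\le C\varepsilon_j+\mathbb E\big|n^{-1}\operatorname{tr}\Sigma Q_j-a_n\big|\le C\big(\varepsilon_j+n^{-1/2}\big).$$
The last step uses $\|Q_j-Q\|_1\le4/u$, and (4) with $B=\Sigma/\tau$ integrated over $t$.

Thus $\mathbb E\|R_j\|_1\le C(\varepsilon_j+n^{-1/2})$. Substituting in (7) proves the lemma. ∎

## 5. Proof of the theorem

Write $m_n(w)=p^{-1}\operatorname{tr}Q=m_{F^S}(w)$.

**Step 1: deterministic, uniformly bounded $\Sigma$.** Since $H\ne\delta_0$, we have $\Sigma\ne0$ for large $n$. By Lemma 3, the matrix $D=(\mathbb EQ)(w+\rho(a_n)\Sigma)-I$ satisfies $\|D\|_1=o(n)$. The matrix $B=\Sigma(w+\rho(a_n)\Sigma)^{-1}$ has norm at most $\tau/u$. Hence
$$a_n-\Phi_{c_n,H_n}(a_n)=\frac1n\operatorname{tr}DB\to0,\qquad w\,\mathbb Em_n+\frac{a_n\rho(a_n)}{c_n}-1=\frac1p\operatorname{tr}D\to0.$$
By the first relation and Lemma 2, equation (1) has a unique solution $a\in\mathbb C_R$, and $a_n\to a$. The second relation then gives $\mathbb Em_n(w)\to m(w)$.

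**Step 2: any deterministic $\Sigma$ with $H_n\to H$.** Fix $\tau>0$ and replace each eigenvalue $\lambda$ of $\Sigma$ by $\min(\lambda,\tau)$. The new spectral distributions converge to the corresponding image $H^\tau\ne\delta_0$ of $H$. Step 1 applies and gives limits $a^\tau$ and $m^\tau$.

As $\tau\to\infty$ we have $H^\tau\to H$. By Lemma 2, equation (1) has a unique solution $a\in\mathbb C_R$, and $a^\tau\to a$. Consequently $m^\tau(w)\to m(w)$.

The replacement changes $\Sigma^{1/2}$ by a matrix of rank $pH_n((\tau,\infty))$, so it changes $S$ by a matrix of at most twice that rank. By (3),
$$\limsup_n|\mathbb Em_n(w)-m^\tau(w)|\le\frac4u\,H([\tau,\infty)).$$
Letting $\tau\to\infty$ gives $\mathbb Em_n(w)\to m(w)$.

**Step 3: properties of the solution.** Every pair $(c,H)$ with $H\neq\delta_0$ occurs in Step 2, for instance with diagonal $\Sigma$ and Gaussian entries. So (1) is always uniquely solvable in $\mathbb C_R$. Continuity in $H$ is Lemma 2(ii) applied to exact solutions. Since $\Phi'(a)\ne1$, the implicit function theorem and uniqueness show that $a(w)$ is analytic. This proves (a).

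For real $w=u>0$, the conjugate $\bar a$ also solves (1). Hence $a>0$ and $0<\rho(a)\le1$. By (2),
$$1\ge u\,m(u)\ge\int\frac u{u+\lambda}\,dH(\lambda)\to1\qquad(u\to\infty).\tag{8}$$

**Step 4: almost sure convergence.** Now let $\Sigma$ be as in (H2). Step 2 applies to almost every realization of the sequence of matrices $\Sigma$. By independence, $\mathbb E[m_n(w)\mid\Sigma]\to m(w)$ almost surely.

Apply (4) conditionally on $\Sigma$, with $B=I$. The bound is nonrandom and summable in $n$, so Borel–Cantelli gives $m_n(w)\to m(w)$ almost surely.

With probability one, this holds simultaneously on a countable dense subset of $\mathbb C_R$. It then holds on all of $\mathbb C_R$, because $|m_n'(w)|\le(\Re w)^{-2}$ and $m$ is continuous. Stieltjes continuity and (8) now give (b). ∎

## 6. Complements

The proof of the theorem is complete. This section records a weaker moment condition and recovers the descriptions of $F$ in [1, §4.5 and Theorem 5.2].

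### Lindeberg's condition suffices

In Lemma 1, the fourth-moment bound may be replaced by
$$L_n(\eta):=\frac1{n^2}\sum_{j,k}\mathbb E\,|y_{jk}|^2\mathbf 1\{|y_{jk}|>\eta\sqrt n\}\to0\qquad\text{for every }\eta>0.$$
Only the diagonal sum needs a new estimate. Split each $|y_{jk}|^2$ according to whether $|y_{jk}|\le\eta\sqrt n$, and centre both parts. The small parts contribute variance at most $2p\eta^2n$. Bounding the large parts by the triangle inequality in $L^1$ gives
$$\bar\varepsilon\le2\sqrt p/n+\eta\sqrt{2c_n}+2L_n(\eta).$$
Let $n\to\infty$ and then $\eta\to0$.

### Symmetry and the atom at zero

Uniqueness gives $m(\bar w)=\overline{m(w)}$, so $F$ is symmetric. We claim that
$$F(\{0\})=\max\{H(\{0\}),\,1-2/c\}.$$
For real $u>0$ put $\theta=\rho(a(u))/u>0$. Equations (2) and (1) read
$$u\,m(u)=1-\frac2c\,\frac{a^2}{1+a^2}=\int\frac{dH(\lambda)}{1+\lambda\theta},\qquad ua=c\int\frac{\lambda\,dH(\lambda)}{1+\lambda\theta}.$$
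So $F(\{0\})=\lim_{u\downarrow0}u\,m(u)$ is at least the stated maximum. Choose a sequence $u\downarrow0$ along which $a$ converges in $[0,\infty]$. If $a\to\infty$, then $F(\{0\})=1-2/c$. Otherwise $ua\to0$, which forces $\theta\to\infty$, and then $F(\{0\})=H(\{0\})$. This proves the claim.

### The density when $H=\delta_1$

Here $m=a/c$. By the theorem, $m(w)$ is the only root in $\mathbb C_R$ of
$$c^2wm^3+c(2-c)m^2+wm-1=0.\tag{9}$$
Thus $\Re m(w)$ is the largest real part of a root of (9), and this quantity is continuous on $\{w\ne0\}$. By Stieltjes inversion, $F$ has a continuous density away from $0$. Its value $f(x)$ at $ix$ is $1/\pi$ times that largest real part at $w=-ix$.

Put
$$b=\frac{c-2}{3cx},\qquad q=b^2+\frac1{3c^2},\qquad\gamma=\frac{c+1}{3c^3x}-b^3.$$
Substituting $w=-ix$ and $m=i(t+b)$ turns (9) into the real cubic $t^3-3qt+2\gamma=0$. Expanding gives
$$d:=\gamma^2-q^3=\frac{(\beta_+-x^2)(x^2-\beta_-)}{27c^6x^4},\qquad\beta_\pm=\frac{2c^2+10c-1\pm(4c+1)^{3/2}}2.$$
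If $d\le0$, all roots $t$ are real and $f(x)=0$. If $d>0$, that is, if $\beta_-<x^2<\beta_+$, Cardano's formula gives
$$f(x)=\frac{\sqrt3}{2\pi}\Big[\big(|\gamma|+\sqrt d\big)^{1/3}-\big(|\gamma|-\sqrt d\big)^{1/3}\Big].$$

Finally, let $c<2$. At $w=0$, equation (9) has the simple root $(2c-c^2)^{-1/2}\in\mathbb C_R$. This root persists for small $w\in\mathbb C_R$, where it equals $m(w)$ by uniqueness. So the density is also continuous at $0$, with $f(0)=1/(\pi\sqrt{2c-c^2})$.
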